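\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Deg}{Deg}

\title{Differential Transformations of Operators\\
of Arbitrary Order in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The transformations of Laplace and Darboux~\cite{Darboux} were devised for
hyperbolic second-order equations in the plane. Together with their analogues
for evolution equations~\cite{Matveev}, they have become a standard tool in the
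theory of integrable systems. All of them are instances of the relation
\begin{equation}\label{main}
M_1\circ L=L_1\circ M
\end{equation}
between linear partial differential operators, where $L$ and $L_1$ have the same
order. The substitution $v=Mu$ then takes solutions of $Lu=0$ to solutions of
$L_1v=0$, and one speaks of a \emph{differential}, or \emph{Darboux},
\emph{transformation} of $L$. The order of $M$ is arbitrary. There are two basic
questions. Which operators have transformations other than the gauge ones? Can
every transformation be assembled from first-order ones?

The known answers concern operators of order two. Tsarev and
Shemyakova~\cite{TS} proved that every parabolic operator
\begin{equation}\label{parab}
D_x^2+aD_x+bD_y+c,\qquad b\neq0,
\end{equation}
has infinitely many transformations, and that each of them is given by a
Wronskian and is a composition of first-order ones. Shemyakova~\cite{Sh-hyp}
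proved a decomposition theorem for $D_xD_y+aD_x+bD_y+c$, provided that the
Laplace chain is long enough. Smirnov~\cite{Smirnov} found its discrete
analogues.

Less is known in higher order. Petr\'en~\cite{Petren} extended the Laplace
method to operators that are linear in one of the derivations. First-order
transformations of arbitrary operators were described
in~\cite{Sh-inv,Ganzha,HS}, and~\cite{HS} also constructs higher-order
transformations of special operators. Constraints that allow Laplace-type
transformations of third-order operators were studied in~\cite{Sh-three,Athorne}.
Ganzha~\cite{Ganzha} showed that a general second-order operator in three or
more variables has no intertwining Laplace transformation of the first order.
We know of no earlier result that excludes transformations of all orders for
generic operators in the plane.

In this paper we prove such a result (Theorem~\ref{th:main}). Fix any principal
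symbol of degree $d$, with multiple characteristics allowed, and let the
lower-order coefficients be generic. Then \emph{a non-trivial transformation
exists if and only if $d\le2$}. Thus for $d\ge3$ a single non-trivial
transformation, of whatever order, forces the lower-order coefficients to
satisfy an algebraic differential equation. The obstruction is the genus of an
algebraic curve. The same theorem shows that a generic operator with a given
Newton polygon has a non-trivial transformation \emph{if and only if the polygon
has no interior lattice points}. In this second statement we assume that the
horizontal and vertical sides that do not lie on the axes have length one.

The operators of genus zero are, up to a change of variables, linear in $D_y$.
Theorem~\ref{th:decomp} extends the decomposition theorem of~\cite{TS} to all
irreducible operators of this kind, of any order and with no genericity
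assumption. In Sec.~\ref{sec:special} we show that decomposition fails for an
operator of order three and genus one.

The proof of Theorem~\ref{th:main} compares two counts of the common solutions
of $L$ and $M$. Together they produce a divisor of degree $m$ with at least
$m+1$ independent sections, which on a curve of positive genus must be
principal. The picture of a transformation as a shift of a divisor comes from
finite-gap theory (see~\cite{NV}). For the use of $\D$-modules in this subject
see~\cite{BK,Tsarev}. The origins of the other tools are given where they
appear.

\section{Basic Definitions and Auxiliary Results}

Let $K$ be a differentially closed field of characteristic zero with commuting
derivations $D_x$, $D_y$, and put $\D=K[D_x,D_y]$. The field of constants $C$ is
algebraically closed. After enlarging $K$, we assume that $C$ is uncountable and
that every isomorphism between countable differential subfields extends to an
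automorphism of $K$. We use two standard facts~\cite{Kolchin}.
\begin{itemize}
\item[(K1)] Elements $z_1,\dots,z_m\in K$ are linearly independent over $C$ if
and only if the vectors $(Pz_1,\dots,Pz_m)$, $P\in\D$, span $K^m$.
\item[(K2)] A left ideal $I\subset\D$ is the annihilator of its space of
solutions in $K$. The dimension of that space over $C$ is $\dim_K\D/I$ (both may
be infinite).
\end{itemize}
A \emph{change of variables} replaces $D_x,D_y$ by another commuting basis of
the space of vector fields $KD_x+KD_y$. Any non-zero vector field can be made
proportional to $D_x$ in this way.

Let $L$ have order $d\ge1$ and principal symbol $\Sym L\in K[X,Y]$. Put
$\M=\D/\D L$. We say that $M\notin\D L$ defines a \emph{transformation} of $L$
into $L_1\ne0$ if~\eqref{main} holds for some $M_1$ and $\ord L_1\le d$.
Operators congruent modulo $\D L$ define the same transformation, so we often
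regard $M$ as an element of $\M$. The transformation is \emph{trivial} (a gauge
transformation) if $M$ is congruent to a function. By (K2),
\[
m(M)=\dim_K\D/(\D L+\D M)
\]
is the number of independent common solutions of $L$ and $M$. We call $L$
\emph{irreducible} if $m(M)$ is finite for all $M\notin\D L$, that is, if every
non-zero submodule of $\M$ has finite codimension.

\begin{lemma}\label{le:emb}
Let $L$ be irreducible, $M\notin\D L$, $L_1\neq0$ and $L_1M\in\D L$. Then
$\ord L_1\ge d$. Equality holds if and only if the map $\D/\D L_1\to\M$,
$P\mapsto PM$, is injective. In that case $L_1$ is irreducible and $\Sym L_1$ is
proportional to $\Sym L$.
\end{lemma}
\begin{proof}
The characteristic cycle of a finitely generated torsion $\D$-module gives an
effective divisor on the projective line. This divisor is additive in exact
sequences, and it vanishes exactly for modules of finite dimension over $K$
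(see~\cite{Bjork}). For $\M$ it is the divisor of zeros of $\Sym L$. The image
of our map has finite codimension, so the divisor of $\Sym L_1$ is that of
$\Sym L$ plus that of the kernel. A non-zero submodule of $\D/\D L_1$ has
infinite dimension, because every non-zero ideal of $K[X,Y]/(\Sym L_1)$ does.
All the assertions follow.
\end{proof}

So for irreducible $L$ our definition agrees with the usual one, in which the
symbols of $L$ and $L_1$ coincide. A transformation of such an $L$ has an
inverse exactly when $m(M)=0$.

The \emph{Newton polygon} of an operator, or of a polynomial, is the convex hull
of the points $(i,j)\in\mathbb Z_{\ge0}^2$ for which some monomial with
exponents $i'\ge i$, $j'\ge j$ occurs in it. We call $L$ \emph{generic} in the
following two cases.
\begin{itemize}
\item[(S)] The symbol of $L$ is an arbitrary form of degree $d$ over a countable
algebraically closed differential subfield $k\subset K$. The coefficients
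$a_{ij}$ of $D_x^iD_y^j$, $i+j<d$, are differentially independent over $k$. We
put $g=(d-1)(d-2)/2$.
\item[(N)] $L=\sum_{(i,j)\in\Delta}a_{ij}D_x^iD_y^j$, where the $a_{ij}$ are
differentially independent over $k=\overline{\mathbb Q}$. Here $\Delta$ is a
two-dimensional Newton polygon whose horizontal and vertical sides not on the
axes, if there are any, have length one. We let $g$ be the number of interior
lattice points of $\Delta$.
\end{itemize}
We call $g$ the \emph{genus} of $L$. Operators~\eqref{parab} with generic
coefficients form the case $\Sym L=X^2$ of (S).

\section{Operators Linear in $D_y$}\label{sec:linear}

Put $R=K[D_x]$. In this section $L$ is an irreducible operator of the form
\begin{equation}\label{lin}
L=AD_y+B,\qquad A,B\in R,\quad A\ne0,\quad r=\ord A .
\end{equation}
If $r=0$, then $\M\cong R$ as an $R$-module, and irreducibility is automatic.

The $R$-module $\M$ has rank one. Its $R$-torsion is a $\D$-submodule of
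infinite codimension, and hence is zero. A \emph{lattice} is a non-zero finitely
generated $R$-submodule $J\subset\M$. It has the form $J=Re$, with $e$ unique up
to a function, and it has finite codimension in every larger lattice. Put
\[
J^+=J+D_yJ,\quad J^{(0)}=J,\quad J^{(n+1)}=(J^{(n)})^+,\quad
\rho(J)=\dim_KJ^+/J .
\]
The operator $D_y$ induces $R$-linear surjections
$J^{(n)}/J^{(n-1)}\to J^{(n+1)}/J^{(n)}$, so the numbers $\rho(J^{(n)})$ do not
increase. For $I=R\cdot1$ all these quotients are isomorphic to $R/RA$, as one
sees from the leading coefficients in $D_y$ of the multiples of $L$. For $J=Re$
the module $J^+/J$ is generated by $D_ye$. Hence $e$ is annihilated by an
operator $L_e=A_eD_y+B_e$ with $A_e,B_e\in R$ and $\ord A_e=\rho(J)$.

\begin{lemma}\label{le:rho}
Every lattice satisfies $\rho(J)\ge r$. A non-zero $e\in\M$ defines a
transformation if and only if $\rho(Re)=r$, and then it transforms $L$ into
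$L_e$.
\end{lemma}
\begin{proof}
Put $E_n=\D J\cap I^{(n)}$. Since $\D J$ has finite codimension, we have
$\D J+I^{(n)}=\M$ for large $n$. For such $n$ the map
$E_{n+1}/E_n\to I^{(n+1)}/I^{(n)}$ is bijective, and therefore
$E_{n+2}=E_{n+1}^+$. So $E=E_N$, with $N$ large, satisfies $\dim E^{(n)}/E=nr$
for all $n$. Also $J\subset E\subset J^{(N')}$ for some $N'$. It follows that
$\dim J^{(n)}/J=nr+O(1)$. The non-increasing sequence $\rho(J^{(n)})$ thus has
limit $r$, and $\rho(J)\ge r$.

Let $e$ transform $L$ into $L_1$. Then $\D/\D L_1\cong\D e$ has rank one over
$R$, so $L_1=A_1D_y+B_1$ with $A_1,B_1\in R$. For $J=Re$ all the numbers
$\rho(J^{(n)})$ then equal $\ord A_1$, and hence equal $r$. Conversely, let
$\rho(J)=r$. Then $\rho(J^{(n)})=r$ for all $n$. The surjection
$\D/\D L_e\to\D e$ is therefore bijective on $R\cdot1$ and on each successive
quotient. So it is an isomorphism, and Lemma~\ref{le:emb} applies.
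\end{proof}

\begin{theorem}\label{th:first}
Let $z\ne0$ and $M=D_x-z_x/z$. If $Lz=0$, then $M$ defines a transformation with
$m(M)=1$. If $Az=0$, then $M$ defines an invertible transformation.
\end{theorem}
\begin{proof}
The lattice $J=RM$ has codimension one in $I$ and codimension $r+1$ in $I^+$. By
Lemma~\ref{le:rho} it suffices to show that $J^+\neq I^+$. Once this is known,
$J^{(n)}$ has codimension one in $I^{(n)}$ for all $n$, so $m(M)\le1$.

If $Lz=0$, the functional $P\mapsto Pz$ on $\M$ vanishes on $\D J$ but not on
$1$. So $J^+\ne I^+$ and $m(M)=1$. If $Az=0$, then $A\in RM$, and the image of
$J^+$ in $I^+/I\cong R/RA$ is $RM/RA$. Thus $J^++I$ has codimension one in
$I^+$. Hence $J^+\ne I^+$, and $J^+$ also has codimension one. So
$I\subset J^+$ and $m(M)=0$.
\end{proof}

We call these the \emph{Wronskian} and the \emph{Laplace} transformations of
$L$. Both kinds are classical~\cite{Darboux,Matveev,Petren}. The next theorem
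says that they generate all the others.

\begin{theorem}\label{th:decomp}
Up to a gauge transformation, every transformation of an irreducible
operator~\eqref{lin} is the inverse of a chain of Laplace transformations,
followed by a chain of Wronskian and Laplace transformations.
\end{theorem}
\begin{proof}
Call a lattice $J$ \emph{minimal} if $\rho(J)=r$. Let $J\subsetneq E$ be minimal
lattices, with $E=Re$ and $J=RPe$, $P\in R$. We claim that $P$ has a non-zero
solution $z$ in common with $A_e$ or with $L_e$.

This is clear if $RP+RA_e\neq R$. Otherwise $D_y$ maps $J$ onto
$E^+/E\cong R/RA_e$, so $E^+=E+J^+$. Then $J^+/(J^+\cap E)$ and $J^+/J$ both
have dimension $r$, and so $J^+\cap E=J$. The inclusion therefore induces an
isomorphism $\iota\colon E/J\to E^+/J^+$. Let $D_y$ act on $E/J$ as
$\iota^{-1}\circ D_y$. This makes $E/J$ a non-zero $\D$-module, generated by the
class of $e$, and that class is annihilated by $P$ and by $L_e$. Now (K2) gives
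$z$, and the claim is proved.

The lattice $E'=R(D_x-z_x/z)e$ contains $J$ and has codimension one in $E$. It
is minimal by Theorem~\ref{th:first}, applied to $L_e$. By induction, $E$ is
joined to $J$ by a chain of Wronskian and Laplace transformations.

Now let $M$ define a transformation of $L$. The lattices $I^{(n)}$ are minimal
and exhaust $\M$, so one of them, $E$, contains the minimal lattices $I$ and
$RM$. Join $E$ to each of these two by a chain. Every lattice of the chain from
$E$ to $I$ generates $\M$. Hence all steps of that chain are invertible, that
is, they are Laplace transformations. Its inverse, followed by the chain from
$E$ to $RM$, is $M$ up to a function.
\end{proof}

For $r=0$ there are no Laplace transformations. Then $M$ is a product of
Wronskian steps, and so it is given by a Wronskian of solutions. This contains
the theorems of~\cite{TS}. For $r=1$, $\ord B\le1$ we recover the theorem
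of~\cite{Sh-hyp} in the irreducible case.

\begin{example}
Let $L=(D_y-D_x^2)D_x+c$, with $c$ differentially transcendental over
$\mathbb Q$. This operator is irreducible by Proposition~\ref{pr:upper} below.
Here $A=D_x$, and $z=1$ gives the Laplace transformation
\[
M=D_x,\qquad M_1=D_x-c_x/c,\qquad L_1=M_1(D_y-D_x^2)+c .
\]
In addition, every non-zero solution of $Lz=0$ gives a Wronskian transformation.
\end{example}

\section{Common Solutions of $L$ and $M$}

We now prepare two auxiliary statements on $m(M)$. The first is an upper bound
and the second is an exact formula.

Let $\Q$ be the skew field of fractions of $\D$. The commutative ring
$K\otimes_CK$ is a domain, since $C$ is algebraically closed. It acts on $\Q$ by
$(\kappa\otimes z)\cdot S=\kappa\circ S\circ z$, and this action preserves $\D$.
Put
\[
\T=\{S\in\Q:\ \theta\cdot S\in\D\text{ for some non-zero }
\theta\in K\otimes_CK\}.
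\]
This set is closed under addition and under left multiplication by $K$. If
$\theta\cdot S\in\D$ and $\theta'=(D_x\otimes1)\theta$, then
\[
\theta^2\cdot(D_xS)=\theta\cdot\big(D_x(\theta\cdot S)\big)
-\theta'\cdot(\theta\cdot S)\in\D ,
\]
and similarly for $D_y$. Hence $\T$ is a left $\D$-module.

We call $L$ \emph{ordinary} if it is a polynomial over $K$ in a single vector
field.

\begin{lemma}\label{le:tors}
If $L$ is not ordinary, then $L^{-1}\notin\T$.
\end{lemma}
\begin{proof}
We first choose positive integer weights $w_1,w_2$ for $X,Y$, and write $\ell$
for the part of $L$ of highest weight. If $\Sym L$ has two non-proportional
linear factors, take $w_1=w_2=1$. Otherwise change variables so that $\Sym L$ is
proportional to $X^d$. The operator $L$ still involves $D_y$. So there are
coprime $w_1<w_2$ for which $\ell$ contains $X^d$ and at least one other
monomial. Then $\ell$ has an irreducible factor $\pi=X^{w_2}-\gamma Y^{w_1}$
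with $\gamma\neq0$.

Consider formal sums of weighted homogeneous elements of $K(X,Y)$, with weights
bounded above. Under the usual composition of symbols they form a skew field,
which contains $\D$ and hence $\Q$. Let $\theta=\sum_b\kappa_b\otimes z_b\neq0$,
with the $z_b$ linearly independent over $C$. The composition formula gives
\[
\theta\cdot S=\sum_{i,j}\frac{\theta_{ij}}{i!\,j!}\,
\partial_X^i\partial_Y^jS,\qquad
\theta_{ij}=\sum_b\kappa_b\,D_x^iD_y^j(z_b).
\]
By (K1), not all $\theta_{ij}$ vanish. Let $\varphi(\partial_X,\partial_Y)$ be
the sum of the non-zero terms with the least $iw_1+jw_2$. Then
$\theta\cdot L^{-1}$ equals $\varphi(\partial_X,\partial_Y)(1/\ell)$ plus terms
of lower weight. This expression has negative weight. So it suffices to show
that $\varphi(\partial_X,\partial_Y)(1/\ell)\ne0$.

Let $w_1<w_2$, and let $\varphi_n$ be the part of $\varphi$ of highest total
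degree $n$. Applying $\varphi$ raises the order of the pole of $1/\ell$ along
$\pi=0$ by exactly $n$, unless $\varphi_n(\pi_X,\pi_Y)$ vanishes on that curve.
It does not vanish, because $\pi_X/\pi_Y$ is not constant on the curve.

Let $w_1=w_2$, so that $\varphi$ is homogeneous. After a linear change of $X,Y$
we have $1/\ell=\gamma X^{n-d}Y^{-n}+{}$(higher powers of $Y$), with $0<n<d$ and
$\gamma\ne0$. Let $\partial_X^i\partial_Y^j$ be the monomial of $\varphi$ with
the largest $j$. The coefficient of $Y^{-n-j}$ in
$\varphi(\partial_X,\partial_Y)(1/\ell)$ is a non-zero multiple of
$\partial_X^iX^{n-d}$, which is not zero.
\end{proof}

In the next proof we linearize with respect to a generic coefficient. DeVilbiss
and Freitag~\cite{DF} used this device for non-linear ordinary differential
equations.

\begin{proposition}\label{pr:upper}
Let $L=L_0+c$ be non-ordinary, where $L_0$ has coefficients in a countable
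differential field $k_0\subset K$ and $c$ is differentially transcendental over
$k_0$. Let $H\subset\M$ be the $K$-span of finitely many operators whose
coefficients are algebraic over $k_0\langle c\rangle$. Then
\[
m(M)\le\dim_KH-1\qquad\text{for all non-zero }M\in H .
\]
In particular, $L$ is irreducible.
\end{proposition}
\begin{proof}
We first show that the left ideal $I=\{P\in\D:\ PL^{-1}\in\T\}$ equals $\D L$.
It contains $L$, and by Lemma~\ref{le:tors} it does not contain $1$. So it has a
solution $z\neq0$. Let $z'$ be any non-zero solution of $L$. Since
$c=-(L_0z)/z=-(L_0z')/z'$, both $z$ and $z'$ are differentially transcendental
over $k_0$. Hence an automorphism of $K$ over $k_0$ takes $z$ to $z'$. It fixes
$c$, so it fixes $L$ and preserves $I$. Therefore $I$ annihilates $z'$, and
$I=\D L$ by (K2).

The K\"ahler differentials of $K$ over $k_0$ form a left $\D$-module $\Omega$,
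on which $D_x$ and $D_y$ commute with $\mathrm d$~\cite{Johnson}. The element
$\mathrm dc$ generates a free submodule. Choose a $\Q$-linear functional on
$\Q\otimes_\D\Omega$ that equals $1$ at $\mathrm dc$, and compose it with
$\mathrm d$. We obtain an additive map $v\colon K\to\Q$ such that $v(k_0)=0$,
$v(c)=1$ and
\[
v(st)=s\,v(t)+t\,v(s),\qquad v(s_x)=D_x\circ v(s),\qquad v(s_y)=D_y\circ v(s).
\]
If $s$ is algebraic over $k_0\langle c\rangle$, then $v(s)\in\D$. If $Lz=0$,
then $L\circ v(z)+z=0$, that is, $v(z)=-L^{-1}\circ z$.

Choose a basis $P_1,\dots,P_h$ of $H$ among the given operators. We may assume
that $M=P_1+\sum_{a\ge2}\beta_aP_a$. Suppose that $L$ and $M$ have $h$
independent common solutions $z_1,\dots,z_h$. Applying $v$ to $Mz_b=0$ gives
\[
\sum_{a\ge2}(P_az_b)\,v(\beta_a)-M\circ L^{-1}\circ z_b\in\D,
\qquad b=1,\dots,h .
\]
The $h-1$ equations $\sum_b\kappa_b\,(P_az_b)=0$, $a\ge2$, have a non-zero
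solution $\kappa\in K^h$. For this solution
$\sum_b\kappa_b\circ ML^{-1}\circ z_b\in\D$, and
$\sum_b\kappa_b\otimes z_b\ne0$. So $M\in I=\D L$, a contradiction.

Finally, every $M$ lies in the span of finitely many monomials $D_x^iD_y^j$, so
$L$ is irreducible.
\end{proof}

For the exact formula, let $\partial,\delta$ be a commuting basis of vector
fields such that $\delta^d$ occurs in $L$. Let $\Psi=K((\partial^{-1/q}))$ be
the skew field of formal pseudodifferential operators, for a suitable integer
$q$. Then $\D\subset\Psi[\delta]$. For $\Lambda\in\Psi$ and $P\in\Psi[\delta]$,
let $P[\Lambda]\in\Psi$ be the remainder of $P$ on right division by
$\delta-\Lambda$. For non-zero $S\in\Psi$ put
$\Lambda^S=S\Lambda S^{-1}+[\delta,S]S^{-1}$. The identity
$(\delta-\Lambda^S)S=S(\delta-\Lambda)$ gives the product formula of Lam and
Leroy~\cite{LL}:
\begin{equation}\label{prod}
(QP)[\Lambda]=Q[\Lambda^S]\,S\quad\text{if }S=P[\Lambda]\neq0 .
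\end{equation}
If $P[\Lambda]=0$, then $(QP)[\Lambda]=0$, and we call $\Lambda$ a \emph{root}
of $P$.

We say that $\Lambda_1,\dots,\Lambda_d$ are \emph{separated} if
$\ord\Lambda_i\le1$ for all $i$ and $\ord(\Lambda_i-\Lambda_j)>0$ for $i\ne j$.
If $\ord\Lambda\le1$, then $\ord(\Lambda^S-\Lambda)\le0$. So replacing each
$\Lambda_i$ by some $\Lambda_i^{S_i}$ does not change the orders of the
differences.

\begin{proposition}\label{pr:count}
Let $L$ be irreducible and have separated roots $\Lambda_1,\dots,\Lambda_d$. If
$M$ defines a transformation of $L$, then all $M[\Lambda_i]$ are non-zero and
\[
m(M)=\sum_{i=1}^d\ord M[\Lambda_i].
\]
\end{proposition}
\begin{proof}
Let $\Deg\colon GL_d(\Psi)\to\mathbb Q$ be the order of the Dieudonn\'e
determinant. It is a homomorphism, and on a triangular matrix it equals the sum
of the orders of the diagonal entries. Consider the Vandermonde matrix
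$V(\Lambda)=(\delta^j[\Lambda_i])$, with rows $j=0,\dots,d-1$ and columns
$i=1,\dots,d$. Define monic operators by
\[
P_0=1,\qquad P_j=(\delta-\Lambda_j^{U_j})P_{j-1},\qquad
U_j=P_{j-1}[\Lambda_j].
\]
By~\eqref{prod} and induction, $P_j[\Lambda_i]=0$ for $i\le j$, while for $i>j$
it is non-zero of order $\sum_{l\le j}\ord(\Lambda_i-\Lambda_l)$. The triangular
matrix $(P_j[\Lambda_i])$ is a unitriangular matrix times $V(\Lambda)$. Hence
$V(\Lambda)$ is invertible and
\begin{equation}\label{vand}
\Deg V(\Lambda)=\sum_{i<j}\ord(\Lambda_i-\Lambda_j).
\end{equation}

The ideal $\D L+\D M$ has finite codimension, so it contains a non-zero
$Q\in K[\partial]$. Since $Q[\Lambda_i]=Q$, the remainder $S_i=M[\Lambda_i]$ is
not zero.

The module $\M$ is free over $K[\partial]$ with basis $1,\dots,\delta^{d-1}$. By
Lemma~\ref{le:emb}, $\delta^d$ occurs in $L_1$ as well. So the submodule
generated by $M$ is spanned over $K[\partial]$ by $\delta^jM$, $j<d$. Write
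$\delta^jM\equiv\sum_{l<d}G_{jl}\delta^l$ modulo $\D L$, with
$G_{jl}\in K[\partial]$. Taking remainders and using~\eqref{prod}, we get
\[
V(\Lambda_1^{S_1},\dots,\Lambda_d^{S_d})\,
\operatorname{diag}(S_1,\dots,S_d)=G\,V(\Lambda).
\]
By~\eqref{vand} the two Vandermonde matrices have the same $\Deg$. Thus
$\Deg G=\sum_i\ord S_i$. Elementary row operations over $K[\partial]$ make $G$
triangular. This shows that $\Deg G$ is the codimension of the span of its rows,
which is $m(M)$.
\end{proof}

\section{Transformations of Generic Operators}

\begin{theorem}\label{th:main}
A generic operator, in the sense of {\rm(S)} or {\rm(N)}, has a non-trivial
transformation if and only if its genus is zero. In particular, for any
principal symbol of degree at least three, every transformation of a generic
operator, of any order, is a gauge transformation.

If the genus is zero, then after a change of variables the operator has the
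form~\eqref{lin}, and all its transformations are described by
Theorem~\ref{th:decomp}.
\end{theorem}

Note first that a generic operator of order $d\ge2$ is not ordinary. Indeed, if
its symbol is a power of a single vector field, then its lower-order terms
involve a transversal derivation. So it is irreducible by
Proposition~\ref{pr:upper}, applied with $c=a_{00}$.

Assume now that $g\ge1$. In case (S), choose a basis $\partial,\delta$ of
$\mathbb QD_x+\mathbb QD_y$ such that $\delta^d$ occurs in $L$. After dividing
by an element of $k$, we can write
\begin{equation}\label{formS}
L=\prod_{j=1}^d(\delta-\lambda_j\partial)
+\sum_{i+j<d}a_{ij}\partial^i\delta^j,\qquad\lambda_j\in k,
\end{equation}
where the new $a_{ij}$ are again differentially independent over $k$. In case
(N), take $\partial=D_x-D_y$ and $\delta=D_y$, and keep the $a_{ij}$ as they
are. The coefficient of $\delta^d$ is $\sum_{i+j=d}a_{ij}\neq0$.

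Put $c=a_{00}$. Let $F\subset K$ be the algebraic closure of the differential
field generated over $k$ by all the $a_{ij}$. Let $F'\subset F$ be the algebraic
closure of the field generated over $k$ by the $a_{ij}$ other than $c$, without
their derivatives.

Genericity allows us to introduce a semiclassical parameter. Choose $\hbar\in C$
transcendental over $F$, and let $L_\hbar$ be obtained from $L$ by replacing
$\partial,\delta$ with $\hbar\partial,\hbar\delta$. Then $\hbar^{-d}L_\hbar$ is
the operator of the same form with coefficients $\hbar^{i+j-d}a_{ij}$, and these
are differentially independent over $k$. So an automorphism of $K$ takes $L$ to
$\hbar^{-d}L_\hbar$, and it is enough to study $L_\hbar$. \emph{From now on
$L$, $\partial$, $\delta$ stand for $L_\hbar$, $\hbar\partial$, $\hbar\delta$.}

Every commutator of $\partial$ or $\delta$ with an element of $F$ now carries a
factor $\hbar$. The elements of $\Psi[\delta]$ with coefficients in $F[\hbar]$
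therefore form a ring. Setting $\hbar=0$, $\partial=X$, $\delta=Y$ maps this
ring homomorphically to the commutative ring $F((X^{-1/q}))[Y]$. The image of
$L$ is a polynomial
\[
f=f_0+c,\qquad f_0\in F'[X,Y],
\]
whose total degree and degree in $Y$ both equal $d$. The following lemma is a
simple case of the Newton--Puiseux construction for differential operators
(cf.~\cite{Grigoriev}).

\begin{lemma}\label{le:roots}
The operator $L$ has separated roots $\Lambda_1,\dots,\Lambda_d$ with
coefficients in $F[\hbar]$. At $\hbar=0$ they become the $d$ distinct Puiseux
roots $y_1(X),\dots,y_d(X)$ of $f$, and the coefficients of these lie in
$F'[c]$.
\end{lemma}
\begin{proof}
Take $\lambda\in F'$ and a rational $s$ with $0<s\le1$, and put
$T=\delta-\lambda\partial$. Give $QT^j$, $Q\in\Psi$, the weight $\ord Q+js$.
Since $[T,Q]\in\Psi$ has order at most $\ord Q$, the associated graded ring is
commutative. Let $\ell(X,T)$ be the initial form of $L$, of weight $W$. Suppose
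that its coefficients lie in $F'$ and that $\mu$ is a simple root of
$\ell(1,T)$. We show that such a triple $(\lambda,s,\mu)$ gives a root
\[
\Lambda=\lambda\partial+\Theta,\qquad
\Theta=\mu\partial^s+(\text{terms of lower order}).
\]

The remainders $\Theta_j=T^j[\Lambda]$ satisfy $\Theta_0=1$ and
$\Theta_{j+1}=\Theta_j\Theta+[T,\Theta_j]$. Hence $\ord L[\Lambda]\le W$, and
the coefficient of $\partial^W$ is $\ell(1,\mu)=0$. Induction on $j$ also shows
that adding $\varepsilon\partial^t$, $t<s$, to $\Theta$ changes $L[\Lambda]$ by
$\varepsilon\,\ell_T(1,\mu)\,\partial^{W-s+t}$ plus terms of lower order.
Starting from $\Theta=\mu\partial^s$, we can thus remove the terms of
$L[\Lambda]$ one after another. The only division is by
$\ell_T(1,\mu)\in F'$, so the coefficients stay in $F[\hbar]$. At $\hbar=0$ no
derivatives occur, and they stay in $F'[c]$.

It remains to find $d$ triples. A simple root $Y=\lambda X$ of the symbol gives
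the triple $(\lambda,1,0)$.

In case (S), let $\lambda$ be a root of multiplicity $n\ge2$, and take
$s=(n-1)/n$. By~\eqref{formS},
\[
\ell=\gamma X^{d-n}T^n+bX^{d-1},\qquad
\gamma=\prod_{\lambda_j\ne\lambda}(\lambda-\lambda_j),\qquad
b=\sum_{i+j=d-1}a_{ij}\lambda^j\ne0 .
\]
This gives $n$ distinct values of $\mu$.

In case (N), the roots of the symbol other than $\lambda=0$ and $\lambda=-1$ are
simple. For $\lambda=0$ we have $T=D_y$, and for $s<1$ the initial form of $D_x$
is $X$ (we omit the factor $\hbar$). Let $(d-n,n)$ be the lowest point of
$\Delta$ on the line $i+j=d$, so that $n$ is the multiplicity of this root. The
boundary of $\Delta$ from the horizontal axis to this point consists of sides
with outer normals $(1,s)$, $0\le s<1$, of total height $n$. For a side with
$s>0$ and height $n'$, the form $\ell$ is the sum of the terms on that side. Its
coefficients are independent, so it has $n'$ simple non-zero roots $\mu$. A
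vertical side has height one by assumption. For it we take $s>0$ smaller than
the values of $s$ on the other sides. Then $\ell$ is a monomial of degree one in
$T$, and $\mu=0$ is a simple root. This makes $n$ triples in all. The root
$\lambda=-1$, for which $T=D_x$, is treated symmetrically.

The difference of any two of the $d$ roots so obtained has positive order, and
its leading coefficient lies in $F'$. So the roots are separated, and they
remain distinct at $\hbar=0$.
\end{proof}

\begin{lemma}\label{le:curve}
The curve $f=0$ is irreducible over $F$, and its smooth projective model has
genus $g$. The only units of $F'(c)[X,Y]/(f)$ are the non-zero elements of
$F'(c)$.
\end{lemma}
\begin{proof}
We claim that $f_0+\gamma$ is irreducible over $F$ for every $\gamma\in F$.
Consider the space of all polynomials with the given form of highest degree, in
case (S), or with the given Newton polygon, in case (N). It suffices to show
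that the reducible ones have codimension at least two. For then the polynomials
that become reducible on adding a constant lie in a proper subvariety defined
over $k$, and this subvariety cannot contain $f$.

In case (S), the symbol has finitely many factorizations up to scalars. Products
with factors of degrees $d_1+d_2=d$ depend on at most
\[
\frac{d_1(d_1+1)}2+\frac{d_2(d_2+1)}2=\frac{d(d+1)}2-d_1d_2
\]
parameters, and $d_1d_2\ge2$ because $d\ge3$.

In case (N) we use the original coordinates. A factorization gives one of
finitely many decompositions $\Delta=\Delta_1+\Delta_2$ into Newton polygons,
neither of which is a point. Write $|\cdot|$ for the number of lattice points.
The corresponding products depend on at most $|\Delta_1|+|\Delta_2|-1$
parameters. By Pick's formula this number is $|\Delta|-V$, where
$V=\operatorname{area}\Delta-\operatorname{area}\Delta_1
-\operatorname{area}\Delta_2$ is the mixed area. Let $\Delta_i$ have width $p_i$
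and height $q_i$. Monotonicity of the mixed area gives
$V\ge\max(p_1q_2,p_2q_1)$. Since $g\ge1$, we have $p_1+p_2\ge2$ and
$q_1+q_2\ge2$. So $V\ge2$ unless $p_1=p_2=q_1=q_2=1$. In that case each
$\Delta_i$ is the unit square or the unit triangle. They are not both triangles,
because $g\geq1$, and hence $V=2$. The claim is proved.

In case (N), the statement on the genus is the classical theorem that a generic
polynomial with Newton polygon $\Delta$ defines a curve whose genus is the
number of interior lattice points~\cite{Kh}. In case (S), the projective curve
is smooth, which gives the genus $(d-1)(d-2)/2$. Indeed, its affine part is
smooth because the critical values of $f_0$ lie in $F'$. It is smooth at
infinity because $b\ne0$ at each multiple root of the symbol.

Finally, the substitution $c=-f_0$ identifies $F'(c)[X,Y]/(f)$ with the
localization of $F'[X,Y]$ at the elements $f_0+\gamma$, $\gamma\in F'$. These
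are irreducible, so every unit lies in $F'(f_0)=F'(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $g\ge1$, and let $M$ define a transformation of $L$. Reducing modulo $\D L$,
we may assume that $M$ has degree less than $d$ in $\delta$. Put $n=\ord M$,
$m=m(M)$ and $\nu_l=\ord M[\Lambda_l]$. By Proposition~\ref{pr:count},
\begin{equation}\label{sum}
m=\nu_1+\dots+\nu_d .
\end{equation}
Consider the subspace of $\M$
\[
H=\Big\{P=\sum_{j<d,\ i+j\le n}p_{ij}\partial^i\delta^j\ :\
\ord P[\Lambda_l]\le\nu_l,\ \ l=1,\dots,d\Big\}.
\]
It contains $M$. By Lemma~\ref{le:roots}, it is defined by finitely many linear
equations on the $p_{ij}$ with coefficients in $F[\hbar]$. So it has a basis
over $F(\hbar)$. Apply Proposition~\ref{pr:upper}, with $k_0$ the differential
field generated over $k(\hbar)$ by the $a_{ij}$ other than $c$. It gives
$m+1\le\dim H$.

The rank of the linear system cannot increase when we set $\hbar=0$. So
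$\dim H\le\dim\overline H$, where $\overline H$ is the space of polynomials
$P\in F[X,Y]$ of degree at most $n$, and of degree less than $d$ in $Y$, such
that $\deg_XP(X,y_l(X))\le\nu_l$ for all $l$.

Let $\Gamma$ be the smooth projective model of $f=0$. The series $y_l$ fall into
groups corresponding to the poles $p$ of the function $X$ on $\Gamma$. A pole of
order $e_p$ has a group of $e_p$ series; we write $l\in p$ for its members. For
$l\in p$, the order of the pole of a polynomial $P$ at $p$ is
$e_p\deg_XP(X,y_l)$. The function $Y$ has no other poles. Hence $\overline H$
embeds in the space of sections of the divisor
\[
E=\sum_p\Big\lfloor e_p\min_{l\in p}\nu_l\Big\rfloor\,p .
\]
By~\eqref{sum}, $\deg E\le m$. Altogether,
\begin{equation}\label{chain}
m+1\le\dim H\le\dim\overline H\le h^0(E)\le\deg E+1\le m+1 ,
\end{equation}
so all these numbers are equal.

Suppose that $m\ge1$. Subtracting $m-1$ points from $E$ leaves a divisor of
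degree one with two independent sections. Then $\Gamma$ is rational, contrary to
Lemma~\ref{le:curve}. Thus $m=\deg E=0$, and $\dim H=\dim\overline H=1$.

By Lemma~\ref{le:roots}, the space $\overline H$ is defined over $F'(c)$. Let
$u$ be a generator with coefficients in that field. Its divisor is $-E$, so it
has no zeros on the affine curve. It is therefore a unit of $F[X,Y]/(f)$, and
hence of $F'(c)[X,Y]/(f)$. By Lemma~\ref{le:curve} it is a constant, and $E=0$.
This gives $\nu_l\ge0$ for all $l$. Then $\nu_l=0$ for all $l$, by~\eqref{sum}.
So $1\in H$. Since $\dim H=1$, the operator $M$ is a function.

Now let $g=0$. In case (S) this means $d\le2$. In case (N) the point $(1,1)$ is
not interior to $\Delta$. So $\Delta$ has height one, or has width one, or is
the triangle with vertices $(0,0)$, $(2,0)$, $(0,2)$, in which case $d=2$. If
the height or the width is one, $L$ has the form~\eqref{lin}, possibly after
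exchanging $x$ and $y$. If $d=2$, it takes this form once $D_x$ is chosen along
a factor of the symbol. If $d=1$, it has this form with $r=0$. In all these
cases $L$ is irreducible. So Theorems~\ref{th:first} and~\ref{th:decomp} apply,
and every non-zero solution gives a transformation with $m(M)=1$, which is not
trivial.
\end{proof}

\begin{example}
Let $\Delta$ be the triangle with vertices $(0,0)$, $(p,0)$, $(0,q)$. A generic
operator with this polygon has a non-trivial transformation exactly when
$\min(p,q)=1$ or $p=q=2$. These are the evolution operators, which
include~\eqref{parab}, and the hyperbolic operators of Darboux.
\end{example}

The restriction on horizontal and vertical sides in (N) is used only in
Lemma~\ref{le:roots}: a longer side produces roots that are not separated. We do
not know whether the theorem holds for polygons of positive genus with such a
side. Case (S) has no restriction of this kind.

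\section{Special Operators. Indecomposable Transformations}
\label{sec:special}

Special operators of positive genus may have many transformations.

\begin{example}
Let $L=QM+c$, where $Q$ and $M$ have positive order and $c\ne0$ is a function.
Then~\eqref{main} holds with $M_1=cMc^{-1}$ and $L_1=M_1Q+c$. These are the
transformations of Type~I (see~\cite{HS}). So in Theorem~\ref{th:main} it is not
enough to make the single coefficient $c$ generic.
\end{example}

The next theorem shows that the decomposition theorem of~\cite{TS} for the
symbol $X^2$ has no analogue for the symbol $X^3$.

\begin{theorem}\label{th:indec}
For every $n\ge3$, the operator $L=D_x^3-D_y^2+1$ has a transformation of order
at least $n/3$ such that, whenever it is written as a composition of two
transformations, one of the two is trivial.
\end{theorem}
\begin{proof}
Give $D_x$ weight $2$ and $D_y$ weight $3$. The monomials $D_x^iD_y^j$, $j\le1$,
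form a basis of $\M$, with the distinct weights $0,2,3,4,\dots$ Let $\wt P$ be
the highest weight in the expansion of $P\in\M$ in this basis. The associated
graded module is the domain $K[t^2,t^3]$. So the submodule generated by $P\neq0$
contains elements of the weights $\wt P+j$ for $j=0,2,3,\dots$ Hence
$m(P)\le\wt P$, and $L$ is irreducible.

With $\delta=D_x$ and $\partial=D_y$, the operator $L$ has the three separated
roots $\omega(\partial^2-1)^{1/3}$, $\omega^3=1$. For each root
$\ord P[\Lambda]=\wt P/3$. By Proposition~\ref{pr:count}, $m(P)=\wt P$ whenever
$P$ defines a transformation.

On the elliptic curve $Y^2=X^3+1$ over $C$, choose points $p_1,\dots,p_n$ whose
sum in the group law is zero, subject to two conditions:
\begin{itemize}
\item[(i)] no non-empty proper subset has sum zero;
\item[(ii)] the numbers $\sum_{b\in S}X(p_b)$, $S\subset\{1,\dots,n\}$, are
pairwise distinct.
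\end{itemize}
The tuples with sum zero form an irreducible variety, and each condition holds
on a non-empty open subset of it. For (ii), the difference of the sums for $S$
and $S'$ has a pole along $p_b=0$ for each $b$ in exactly one of the two sets;
these divisors are distinct because $n\ge3$.

Let $M$ be the operator with constant coefficients, of weight $n$, whose zeros
on the curve are the $p_b$. It commutes with $L$, so it defines a
transformation. Its order is at least $n/3$. The common solutions of $L$ and $M$
have the basis $e_1,\dots,e_n$, where $D_xe_b=X(p_b)e_b$ and
$D_ye_b=Y(p_b)e_b$.

Let $M\equiv M''M'$, where $M'$ transforms $L$ into $L'$ and $M''$ is a
transformation of $L'$. Put $n'=m(M')=\wt M'$, so that $n'\le n$. If $n'=0$,
then $M'$ is trivial.

Let $n'=n$. For some $\beta\in K$ the element $M-\beta M'$ has weight less than
$n$. It lies in the submodule generated by $M'$, which has codimension $n$.
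Since $m(P)\le\wt P$ for $P\neq0$, this element is zero. By Lemma~\ref{le:emb},
$M''-\beta\in\D L'$, so $M''$ is trivial.

Let $0<n'<n$. Let $z_1,\dots,z_{n'}$ be a basis of the common solutions of $L$
and $M'$. They are linear combinations of the $e_b$ over $C$. Let
$P_1,\dots,P_{n'}$ be the basis monomials of weight at most $n'$. Since $M'$ is
a combination of them, the Cauchy--Binet formula gives
\[
0=\det(P_az_b)=\sum_{|S|=n'}\gamma_S\,
\det\big(P_a(p_b)\big)_{b\in S}\ \prod_{b\in S}e_b ,
\]
with constants $\gamma_S$ that are not all zero. None of the determinants on the
right vanishes. Otherwise a non-zero function with a single pole, of order at
most $n'$ at the zero of the group, would vanish at the points of $S$, contrary
to (i). By (ii), the products $\prod_{b\in S}e_b$ are eigenfunctions of $D_x$
with distinct eigenvalues, so they are linearly independent over $C$. This is a
contradiction.
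\end{proof}

\end{document}
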